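\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{\Large\bf The Norm of the Hilbert Matrix Operator on Bloch-Type
Spaces:\\ An Exact Formula and the Nonexistence of a Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
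\maketitle
\vspace{-1.5cm}

\begin{center}
\begin{minipage}{14cm}\small
\noindent{\bf Abstract}\quad
Cui, Lin, Lu and Ye wrote the norm of the Hilbert matrix operator
$\cH$ on $\cB^\alpha$, $1<\alpha<2$, as a supremum over a radius, and
evaluated it for $\alpha\leq3/2$. We evaluate it on the whole range:
the maximizing radius is unique and is given by an explicit integral.
For $3/2<\alpha<2$ we bound the excess of the norm over their
Gamma-function expression between $4/5$ and $6/5$ times an explicit
quantity, which is asymptotically exact at both endpoints. We then show
that on this range the norm satisfies no algebraic differential equation
in $\alpha$ with meromorphic coefficients, so that a Gamma-function
formula does not exist. Finally, we find the norm and all norm-attaining
functions of $\cH:\cB^\alpha\to\cB^\beta$ for every pair
$(\alpha,\beta)$ for which this operator is bounded.
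\end{minipage}
\end{center}

\section{Introduction}

Write $\D$ for the unit disk of $\C$ and $\T$ for its boundary. The
Hilbert matrix $\bigl((n+k+1)^{-1}\bigr)_{n,k\geq0}$ acts on analytic
functions in $\D$ through their Taylor coefficients. We use the
resulting operator in its integral form
\begin{equation}\label{eq:H}
 \cH f(z)=\int_0^1\frac{f(t)}{1-tz}\dd t,\qquad z\in\D.
\end{equation}

The study of its norm on Hardy and Bergman spaces began with
Diamantopoulos and Siskakis \cite{DS} and Diamantopoulos \cite{Di}.
The exact values are due to Dostani\'c, Jevti\'c and Vukoti\'c
\cite{DJV} and to Bo\v zin and Karapetrovi\'c \cite{BK}. On weighted
Bergman spaces the expected beta-function value is correct for many
parameters but not for all; see Bao, Tian and Wulan \cite{BTW} and
Wulan, Zhou and Zhu \cite{WZZ}. The Korenblum spaces $H^\infty_\alpha$
behave similarly. There Lindstr\"om, Miihkinen and Wikman \cite{LMW}
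computed the norm for $\alpha\leq2/3$, and Dai \cite{Dai} found a
transition beyond which their formula fails.

Our subject is the scale of Bloch-type spaces $\cB^\alpha$, normed as in
Section~\ref{sec:prelim}. Hu and Ye \cite{HY} showed that $\cH$ is
bounded on $\cB^\alpha$ exactly when $1<\alpha<2$, and gave upper and
lower bounds for the norm. Ye and Zheng \cite{YZ} treated
logarithmically weighted targets, and Feng and Ye \cite{FY} recently
extended the bounds of \cite{HY} to a generalized Hilbert operator.
The closest work to ours is that of Cui, Lin, Lu and Ye \cite{CLLY},
whose notation we keep. For $0<\alpha<2$, let
\[
 F_\alpha(z)=\int_0^z(1-\zeta^2)^{-\alpha}\dd\zeta,\qquad
 P_\alpha=F_\alpha|_{[0,1)},\qquad
 C_\alpha=\int_0^1P_\alpha(t)\dd t,
\]
and for $1<\alpha<2$, let
\[
 D_\alpha(r)=(1-r^2)^\alpha\int_0^1\frac{tP_\alpha(t)}{(1-rt)^2}\dd t,
 \qquad
 S_\alpha=\frac{\pi}{\sin(\pi(\alpha-1))}.
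\]
According to \cite[Theorem~1.1]{CLLY},
\begin{equation}\label{eq:CLLY}
 N(\alpha):=\norm{\cH}_{\cB^\alpha\to\cB^\alpha}
 =C_\alpha+\sup_{0\leq r<1}D_\alpha(r),\qquad 1<\alpha<2.
\end{equation}
The same theorem gives the Gamma-function formula
$N(\alpha)=C_\alpha+S_\alpha$ for $\alpha\leq3/2$. For $\alpha>3/2$ it
shows that $N(\alpha)>C_\alpha+S_\alpha$ and that the supremum is
attained somewhere in $(0,1)$.

Three questions therefore remain for $3/2<\alpha<2$: where the supremum
is attained, how large the excess is, and whether some other closed
formula gives the norm. We answer all three. Put
\begin{align}
 \omega_\alpha(t)&=2(t^2+\alpha-1)P_\alpha(t)
   -2(2-\alpha)\,t\,(1-t^2)^{1-\alpha},\label{eq:omega}\\
 K_\alpha(z)&=2\int_0^1t^2P_\alpha(t)\dd t
   -z\int_0^1\frac{(1-t)\,\omega_\alpha(t)}{1-tz}\dd t,
   \qquad z\in\C\setminus[1,\infty),\label{eq:K}
\end{align}
and, for a function $K$ of this kind,
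\[
 \rho(K)=K(0)\exp\left(-\frac1{2\pi}\int_0^{2\pi}
 \log\abs{K(e^{i\theta})}\dd\theta\right).
\]
Throughout, values at $r=1$ are understood as limits. Our first result
removes the supremum from \eqref{eq:CLLY}.

\begin{theorem}\label{thm:main}
Let $1<\alpha<2$ and $r_\alpha=\rho(K_\alpha)$. Then $0<r_\alpha\leq1$,
the derivative $D_\alpha'$ is positive on $[0,r_\alpha)$ and negative on
$(r_\alpha,1)$, and
\begin{equation}\label{eq:main}
 \norm{\cH}_{\cB^\alpha\to\cB^\alpha}=C_\alpha+D_\alpha(r_\alpha).
\end{equation}
If $\alpha\leq3/2$, then $r_\alpha=1$. If $\alpha>3/2$, then
$r_\alpha<1$ is the only zero of $K_\alpha$ in $\D$, and
$D_\alpha''(r_\alpha)<0$. Both $r_\alpha$ and $N(\alpha)$ are real
analytic on $(3/2,2)$.
\end{theorem}

The second result gives the size of the excess
$\Delta_\alpha=N(\alpha)-C_\alpha-S_\alpha$. For $3/2<\alpha<2$, let
\[
 A_\alpha=\frac{2\alpha^2-5\alpha+4}{\alpha-1},\qquad
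 y_\alpha=\left(\frac{(2\alpha-3)\sqrt\pi}
 {A_\alpha\,\Gamma(\alpha-1)\,\Gamma(5/2-\alpha)}\right)^{1/(2-\alpha)},
\]
and
\[
 \Lambda_\alpha=\frac{2-\alpha}{2(\alpha-1)}\,A_\alpha S_\alpha y_\alpha.
\]

\begin{theorem}\label{thm:bounds}
For every $3/2<\alpha<2$,
\begin{equation}\label{eq:bounds}
 C_\alpha+S_\alpha+\frac45\Lambda_\alpha
 <\norm{\cH}_{\cB^\alpha\to\cB^\alpha}
 <C_\alpha+S_\alpha+\frac65\Lambda_\alpha,
\end{equation}
and $1-r_\alpha<y_\alpha$. The quotient $\Delta_\alpha/\Lambda_\alpha$
tends to $1$ at both ends of the interval, and
\begin{equation}\label{eq:asymptotics}
 \Delta_\alpha\sim\pi\Bigl(\alpha-\frac32\Bigr)^2
 \quad\Bigl(\alpha\to\frac32^+\Bigr),\qquad
 \Delta_\alpha\sim4e^{-3/2}\,2^{-1/(2-\alpha)}
 \quad(\alpha\to2^-).
\end{equation}
\end{theorem}

For example, \eqref{eq:bounds} gives $5.995<N(7/4)<6.002$, whereas
$C_{7/4}+S_{7/4}=5.983\ldots$ and the upper bound of \cite{HY} is
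$18.94\ldots$. We have not optimized the constants $4/5$ and $6/5$.

One would like to replace the definite integrals in \eqref{eq:main} by
a finite expression, perhaps one resembling $\Lambda_\alpha$. The third
result shows that this cannot be done. Let $\cM$ be the field of germs
of meromorphic functions of $\alpha$ at the point $\alpha=2$.

\begin{theorem}\label{thm:transcendence}
There is no $n\geq0$ and no nonzero polynomial
$\Pi\in\cM[x_0,\dots,x_n]$ such that
\[
 \Pi\bigl(N(\alpha),N'(\alpha),\dots,N^{(n)}(\alpha)\bigr)=0
\]
for all $\alpha<2$ sufficiently close to $2$. In particular, on
$(3/2,2)$ the norm cannot be obtained from meromorphic functions of
$\alpha$, such as $\Gamma(c_1\alpha+c_2)$ and $\sin\pi\alpha$, by
finitely many algebraic operations, exponentials, logarithms and
indefinite integrations.
\end{theorem}

The method of Theorem~\ref{thm:main} does not need the two spaces to
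coincide. For $0<\alpha<2$ and $\beta>0$, let
\[
 D_{\alpha,\beta}(r)=(1-r^2)^\beta\int_0^1
 \frac{tP_\alpha(t)}{(1-rt)^2}\dd t,\qquad
 J_\beta(r)=(1-r^2)^\beta\int_0^1\frac{t}{(1-rt)^2}\dd t.
\]
Define $K_{\alpha,\beta}$ by \eqref{eq:K}, with $\omega_\alpha$ replaced
by $\omega_{\alpha,\beta}=\omega_\alpha+2(\beta-\alpha)(tP_\alpha)'$,
and put
\[
 K^0_\beta(z)=\frac23-2z\int_0^1\frac{(1-t)(t^2+\beta-1)}{1-tz}\dd t.
\]

\begin{theorem}\label{thm:two}
Let $\alpha,\beta>0$. Then $\cH:\cB^\alpha\to\cB^\beta$ is bounded if
and only if
\begin{equation}\label{eq:admissible}
 \alpha<2,\qquad \beta\geq\max\{1,\alpha\},\qquad(\alpha,\beta)\neq(1,1).
\end{equation}
For each $\beta\geq1$ there is a number
$\alpha_\beta\in(0,\min\{\beta,4/3\})$ such that, under
\eqref{eq:admissible},
\begin{equation}\label{eq:two}
 \norm{\cH}_{\cB^\alpha\to\cB^\beta}=
 \begin{cases}
 1+J_\beta\bigl(\rho(K^0_\beta)\bigr),&\alpha\leq\alpha_\beta,\\[3pt]
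 C_\alpha+D_{\alpha,\beta}\bigl(\rho(K_{\alpha,\beta})\bigr),
 &\alpha\geq\alpha_\beta.
 \end{cases}
\end{equation}
The two expressions agree only at $\alpha=\alpha_\beta$. The unit
vectors at which the norm is attained are the functions
$\lambda(c+(1-c)F_\alpha)$, $\lambda\in\T$, where $c=1$ if
$\alpha<\alpha_\beta$ and $c=0$ if $\alpha>\alpha_\beta$. If
$\alpha=\alpha_\beta$, then $c\in\{0,1\}$ for $\beta>1$ and $c\in[0,1]$
for $\beta=1$. For the classical Bloch space as target,
\begin{equation}\label{eq:Bloch-target}
 \norm{\cH}_{\cB^\alpha\to\cB^1}
 =\max\left\{3,\ \frac{3\sqrt\pi\,\Gamma(1-\alpha)}{2\Gamma(3/2-\alpha)}
 -\frac1{2(1-\alpha)}\right\},\qquad0<\alpha<1.
\end{equation}
\end{theorem}

The reduction to a radial problem and the extremal function $F_\alpha$
come from \cite{CLLY}, which builds on \cite{HY}. Our starting point is
that $D_{\alpha,\beta}'$ is, up to a positive factor, a Cauchy integral
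whose density changes sign at most once. Arguments based on a single
sign change are classical, and are applied to $\cH$ in a different way
in \cite{WZZ}. It is also a classical idea to recover the root of a
transcendental equation from boundary values; see Burniston and Siewert
\cite{BS}. Here Jensen's formula serves this purpose.

Section~\ref{sec:prelim} fixes notation and states the results that we
quote. Theorems~\ref{thm:main}, \ref{thm:bounds},
\ref{thm:transcendence} and~\ref{thm:two} are proved in
Sections~\ref{sec:norm}, \ref{sec:bounds}, \ref{sec:transcendence}
and~\ref{sec:two}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bloch-type spaces}

For $\alpha>0$, an analytic function $f$ on $\D$ belongs to $\cB^\alpha$
when
\[
 \norm f_{\cB^\alpha}=\abs{f(0)}+\norm f_{\alpha,*}<\infty,\qquad
 \text{where }\norm f_{\alpha,*}
 =\sup_{z\in\D}(1-\abs z^2)^\alpha\abs{f'(z)}.
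\]
In the rest of the paper we abbreviate
\[
 p=2\alpha-2,\qquad q=2\beta-2.
\]

\subsection{Beta and Gamma functions}

Let $B(x,y)=\Gamma(x)\Gamma(y)/\Gamma(x+y)$. For $1<\alpha<2$, the
reflection formula and the beta integral give
\begin{equation}\label{eq:reflection}
 S_\alpha=\Gamma(\alpha-1)\Gamma(2-\alpha)
 =w^{\alpha-1}\int_0^\infty\frac{v^{1-\alpha}}{v+w}\dd v,\qquad w>0.
\end{equation}
Apart from \eqref{eq:CLLY}, we need the following facts from
\cite[Lemma~3.3 and Proposition~3.5]{CLLY}.

\begin{lemma}\label{lem:CLLY}
Let $1<\alpha<2$. As $t\to1^-$, the function
$P_\alpha(t)-(1-t^2)^{1-\alpha}/p$ increases to
\[
 d_\alpha:=C_\alpha-\frac1p
 =\frac{p-1}{2p}\,B\Bigl(\frac12,2-\alpha\Bigr).
\]
Moreover, $D_\alpha(1)=S_\alpha$.
\end{lemma}

\subsection{Differential fields}

Section~\ref{sec:transcendence} uses the theorem of Ostrowski \cite{Os}
and Kolchin \cite{Ko} on algebraic relations between primitives.

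\begin{lemma}\label{lem:KO}
Let $k\subset k_1$ be differential fields of characteristic zero with
the same field of constants. Suppose that $y_1,\dots,y_n\in k_1$ have
derivatives in $k$ and are algebraically dependent over $k$. Then some
nontrivial linear combination of $y_1,\dots,y_n$ with constant
coefficients belongs to $k$.
\end{lemma}

\section{Norm of the Hilbert matrix
\texorpdfstring{$\norm{\cH}_{\cB^\alpha\to\cB^\alpha}$}{on B-alpha}}
\label{sec:norm}

We work in the generality needed for Theorem~\ref{thm:two}. In the
first two subsections, $0<\alpha<2$ and $\beta\geq\max\{1,\alpha\}$, so
that $q\geq\max\{0,p\}$, and $\varphi$ is either $P_\alpha$ or the
constant $1$. Set
\[
 \Phi(t)=t\varphi(t),\qquad
 G(z)=\int_0^1\frac{\Phi(t)}{(1-tz)^2}\dd t,\qquad
 \omega=q\Phi'-t\bigl((1-t^2)\Phi'\bigr)',
\]
and
\[
 K(z)=2\int_0^1t\Phi(t)\dd t-z\int_0^1\frac{(1-t)\omega(t)}{1-tz}\dd t.
\]
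If $\varphi=1$, then $\omega=2t^2+q$ and $K=K_\beta^0$. If
$\varphi=P_\alpha$, differentiation gives
\begin{equation}\label{eq:omega-general}
 \omega(t)=(2t^2+q)P_\alpha(t)+(q-p)\,t(1-t^2)^{-\alpha}
 -(2-p)\,t(1-t^2)^{1-\alpha},
\end{equation}
so that $\omega=\omega_{\alpha,\beta}$ and $K=K_{\alpha,\beta}$. In both
cases $(1-t)\omega$ is integrable on $(0,1)$.

\subsection{A Cauchy integral for the radial derivative}

\begin{lemma}\label{lem:derivative}
For $0\leq r<1$,
\begin{equation}\label{eq:derivative}
 \frac{\mathrm d}{\mathrm dr}\bigl[(1-r^2)^\beta G(r)\bigr]
 =\frac{(1-r^2)^{\beta-1}}{1-r}\,K(r).
\end{equation}
If $\varphi=P_\alpha$, then also
\begin{equation}\label{eq:minus-one}
 K(0)+\int_0^1\frac{(1-t)\omega(t)}t\dd t
 =q\int_0^1\frac{P_\alpha(t)}t\dd t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $m_n=\int_0^1t^n\varphi(t)\dd t$. Then
$G(r)=\sum_{n\geq0}(n+1)m_{n+1}r^n$, and hence
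\[
 (1-r^2)G'(r)-2\beta rG(r)=\sum_{n\geq0}a_nr^n,\qquad
 a_n=(n+1)(n+2)m_{n+2}-n(n+1+q)m_n.
\]
We have $\Phi(0)=0$. Since $\alpha<2$, both $(1-t)\Phi$ and
$(1-t)^2\Phi'$ tend to $0$ as $t\to1^-$. For $n\geq1$, the following
integrations by parts therefore produce no boundary terms:
\begin{align*}
 \int_0^1t^{n-1}(1-t)\omega\dd t
 &=q\int_0^1(t^{n-1}-t^n)\Phi'\dd t
 +\int_0^1\bigl(nt^{n-1}-(n+1)t^n\bigr)(1-t^2)\Phi'\dd t\\
 &=q\bigl(nm_n-(n-1)m_{n-1}\bigr)-n(n-1)m_{n-1}\\
 &\qquad+n(n+1)(m_n+m_{n+1})-(n+1)(n+2)m_{n+2}\\
 &=a_{n-1}-a_n.
\end{align*}
Since $a_0=2m_2=K(0)$, it follows that $K(r)=(1-r)\sum a_nr^n$. This is
\eqref{eq:derivative}.

For $\varphi=P_\alpha$ we have $\Phi(t)=O(t^2)$ and $\Phi'(0)=0$. The
same computation with $n=0$ then gives
\[
 \int_0^1\frac{(1-t)\omega}t\dd t
 =q\int_0^1\frac{\Phi}{t^2}\dd t-2\int_0^1t\Phi\dd t,
\]
which is \eqref{eq:minus-one}.
\end{proof}

\subsection{The sign of the density and the zeros of
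\texorpdfstring{$K$}{K}}

\begin{lemma}\label{lem:sign}
There is $\tau\in[0,1]$ such that $(t-\tau)\omega(t)>0$ for all
$t\in(0,1)\setminus\{\tau\}$. If $\varphi=1$, then $\tau=0$. If
$\varphi=P_\alpha$ and $\alpha>3/2$, then $\tau=0$ and
\begin{equation}\label{eq:omega-lower}
 \omega(t)\geq t(1-t^2)^{1-\alpha}\Bigl(\frac{2t^2}p+p-1\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The case $\varphi=1$ is clear, so let $\varphi=P_\alpha$. Substituting
$s=ty(1-t^2+t^2y^2)^{-1/2}$ in
$P_\alpha(t)=\int_0^t(1-s^2)^{-\alpha}\dd s$, we find
\[
 P_\alpha(t)=t(1-t^2)^{1-\alpha}T(t),\qquad
 T(t)=\int_0^1\bigl(1-t^2(1-y^2)\bigr)^{\alpha-3/2}\dd y.
\]
By \eqref{eq:omega-general},
\[
 \frac{\omega(t)}{t(1-t^2)^{1-\alpha}}
 =(2t^2+q)T(t)+\frac{q-p}{1-t^2}+p-2.
\]
If $\alpha\leq3/2$, then $T$ is positive and nondecreasing. The
right-hand side is then strictly increasing, and $\tau$ exists. If
$\alpha>3/2$, then $T(t)\geq\int_0^1y^{2\alpha-3}\dd y=1/p$. Since
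$q\geq p>1$, this gives \eqref{eq:omega-lower} and $\omega>0$.
\end{proof}

\begin{proposition}\label{prop:zeros}
We have $0<\rho(K)\leq1$. The function $K$ is positive on $[0,\rho(K))$
and negative on $(\rho(K),1)$. If $\rho(K)<1$, then $\rho(K)$ is the only
zero of $K$ in $\D$, and $K'(\rho(K))<0$. If $K$ has a finite
nonnegative limit at $1$, then $\rho(K)=1$.
\end{proposition}

\begin{proof}
Let $L(z)=(1-\tau z)K(z)$. The identity
\[
 \frac{1-\tau z}{1-tz}=\frac\tau t+\Bigl(1-\frac\tau t\Bigr)\frac1{1-tz}
\]
shows that
\[
 L(z)=K(0)-cz-z\int_0^1\frac{\nu(t)}{1-tz}\dd t,\qquad
 \nu(t)=\Bigl(1-\frac\tau t\Bigr)(1-t)\omega(t).
\]
Here $c=0$ if $\tau=0$, and otherwise $c$ is $\tau$ times the left-hand
side of \eqref{eq:minus-one}. Thus $c\geq0$, while $\nu$ is integrable
and positive almost everywhere by Lemma~\ref{lem:sign}. In particular
$L(0)>0$ and $L'<0$ on $[0,1)$.

Let $r_0$ be the zero of $L$ in $(0,1)$ if there is one, and let $r_0=1$
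otherwise. The assertions about the signs of $K$ and $K'$, and the last
assertion, hold with $r_0$ in place of $\rho(K)$. In either case
$L(r_0)\geq0$, so $\nu(t)/(1-tr_0)$ is integrable by monotone
convergence, and
\[
 L(z)=L(r_0)+(r_0-z)V(z),\qquad
 V(z)=c+\int_0^1\frac{\nu(t)}{(1-tr_0)(1-tz)}\dd t.
\]

If an analytic function $g$ has positive real part in $\D$, then
$\log g$ has bounded imaginary part and so lies in the Hardy space
$H^2$. Hence
\begin{equation}\label{eq:outer}
 \frac1{2\pi}\int_0^{2\pi}\log\abs{g(e^{i\theta})}\dd\theta
 =\log\abs{g(0)}.
\end{equation}
This applies to $g=1-\tau z$, so $\rho(K)=\rho(L)$.

Suppose that $r_0<1$. Then $L=(r_0-z)V$ and $\operatorname{Re}V>0$ in
$\D$, so $r_0$ is the only zero of $K$ in $\D$. The mean of
$\log\abs{r_0-e^{i\theta}}$ is zero, and \eqref{eq:outer} gives
$\rho(L)=L(0)/V(0)=r_0$.

Suppose that $r_0=1$. The function $(1-z)/(1-tz)$ has positive real part
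in $\D$, because its reciprocal is $t+(1-t)/(1-z)$. Hence
$\operatorname{Re}L>0$, and \eqref{eq:outer} gives $\rho(L)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $\beta=\alpha$ and $\varphi=P_\alpha$. Lemma~\ref{lem:derivative}
and Proposition~\ref{prop:zeros} give the sign of $D_\alpha'$, and
\eqref{eq:main} follows from \eqref{eq:CLLY}. The function
$\omega_\alpha$ is integrable, and by \eqref{eq:omega} and
Lemma~\ref{lem:CLLY},
\begin{equation}\label{eq:K1}
 K_\alpha(1)=\int_0^1\bigl(2t^2P_\alpha-\omega_\alpha\bigr)\dd t
 =1-pC_\alpha=-p\,d_\alpha.
\end{equation}
For $\alpha\leq3/2$ this is nonnegative, so $r_\alpha=1$. For
$\alpha>3/2$ it is negative, so $r_\alpha<1$, and
$K_\alpha'(r_\alpha)<0$ gives $D_\alpha''(r_\alpha)<0$.

Finally, $D_\alpha(r)$ is real analytic in
$(\alpha,r)\in(1,2)\times(0,1)$. For $\alpha>3/2$ its critical point in
$r$ is unique and nondegenerate. The implicit function theorem shows
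that $r_\alpha$, and with it $N(\alpha)$, is real analytic.
\end{proof}

\section{Gamma-function bounds for
\texorpdfstring{$\norm{\cH}_{\cB^\alpha\to\cB^\alpha}$}{the norm}}
\label{sec:bounds}

In this section $3/2<\alpha<2$. We omit the subscript $\alpha$ from $A$,
$S$, $d$ and $\omega$, and write
\[
 \gamma=\alpha-1,\qquad\delta=2-\alpha,\qquad w_0=\frac{y_\alpha}4.
\]
Then $p=2\gamma\in(1,2)$. By \eqref{eq:reflection} and
Lemma~\ref{lem:CLLY},
\begin{equation}\label{eq:w0}
 A=p-1+\frac2p,\qquad w_0^\delta=\frac{4^\gamma\gamma d}{AS},\qquad
 \Lambda_\alpha=2AS\,w_0\,\frac\delta\gamma.
\end{equation}

\subsection{Estimates near the boundary}

\begin{lemma}\label{lem:R}
In the variable $w=(1-r)/(1+r)\in(0,1)$,
\begin{equation}\label{eq:Dw}
 \frac{\mathrm d}{\mathrm dw}D_\alpha(r)
 =\frac{2AS}{(1+w)^{1+p}}
 \left[\Bigl(\frac{w_0}w\Bigr)^\delta-R(w)\right],
\end{equation}
where
\begin{equation}\label{eq:R}
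 1-\frac4\pi(6w)^\gamma\leq R(w)\leq
 1+\frac{2(1+\gamma)}\gamma\,w_0^\delta w^\gamma\log\Bigl(1+\frac1w\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:derivative}, the left-hand side of \eqref{eq:Dw} equals
$-4^\gamma w^{\gamma-1}(1+w)^{-1-p}K_\alpha(r)$. Using \eqref{eq:K1} and
then substituting $v=(1-t)/(1+t)$, we get
\[
 K_\alpha(r)=-pd+(1-r)\int_0^1\frac{\omega(t)}{1-rt}\dd t
 =-pd+2w\int_0^1\frac{\omega(t)}{(1+v)(v+w)}\dd v.
\]
Hence \eqref{eq:Dw} holds with
\[
 R(w)=\frac{w^\gamma}S\int_0^1\frac{\Theta(v)}{v+w}\dd v,\qquad
 \Theta(v)=\frac{4^\gamma\omega(t)}{A(1+v)}.
\]
Note that $4^\gamma(1-t^2)^{-\gamma}=v^{-\gamma}(1+v)^p$.

By \eqref{eq:omega-lower}, $\omega(t)\geq At^3(1-t^2)^{-\gamma}$. Since
$t\geq1-2v$, it follows that
$\Theta(v)\geq v^{-\gamma}\max\{1-6v,0\}$. Now \eqref{eq:reflection}
gives
\[
 1-R(w)\leq\frac{w^\gamma}S\int_0^\infty v^{-\gamma-1}\min\{6v,1\}\dd v
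 =\frac{(6w)^\gamma}{S\gamma\delta}.
\]
The inequality $\sin\pi\gamma\leq4\gamma(1-\gamma)$ says that
$S\gamma\delta\geq\pi/4$. This proves the lower bound.

For the upper bound, Lemma~\ref{lem:CLLY} gives
$P_\alpha(t)\leq(1-t^2)^{-\gamma}/p+d$, and so
\[
 \omega(t)\leq(2+p)d+(1-t^2)^{-\gamma}
 \Bigl(1+\frac{2t^2}p-(2-p)t\Bigr).
\]
On $[0,1]$ we have
\[
 1+\frac{2t^2}p-(2-p)t\leq A\Bigl(\frac{1+t}2\Bigr)^{p-1}=A(1+v)^{1-p}.
\]
Indeed, the left-hand side is convex in $t$ and the right-hand side is
concave. They agree at $t=1$, and the inequality at $t=0$ follows from
$2^{p-1}\leq p\leq A$. Therefore
$\Theta(v)\leq v^{-\gamma}+4^\gamma(2+p)d/A$. Integrating, and using
\eqref{eq:reflection} and \eqref{eq:w0}, completes the proof.
\end{proof}

The relative errors in Theorem~\ref{thm:bounds} will be controlled by
\[
 \eta_1=\frac4{\pi\delta}(6w_0)^\gamma,\qquad
 \eta_2=\frac{2w_0}\delta\Bigl(\log\frac1{w_0}+\frac32\Bigr).
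\]

\begin{lemma}\label{lem:eta}
We have $w_0<1/12$, $\eta_1<1/4$ and $\eta_2<1/5$. Both $\eta_1$ and
$\eta_2$ tend to $0$ as $\alpha\to3/2$ and as $\alpha\to2$.
\end{lemma}

\begin{proof}
Put $x=1/\delta\in(2,\infty)$ and $h(x)=0.65(1-2/x)$. We have
$A\geq2\sqrt2-1$, and log-convexity gives
$\Gamma(\alpha-1)\Gamma(5/2-\alpha)\geq\Gamma(3/4)^2>3/2$. Since
$2\alpha-3=1-2/x$ and $\sqrt\pi<0.65\cdot\frac32(2\sqrt2-1)$,
\begin{equation}\label{eq:y-bound}
 4w_0=y_\alpha\leq h(x)^x.
\end{equation}
In particular $w_0\leq e^{-2}/4<1/12$. The inequality
$s\leq8e^{s/8-1}$ gives $\log(1/w_0)+3/2\leq3.6\,w_0^{-1/8}$. Hence
$\log\eta_j\leq g_j(x)$, where
\begin{align*}
 g_1(x)&=\log\frac{4x}\pi+\Bigl(1-\frac1x\Bigr)\log\frac32
 +(x-1)\log h(x),\\
 g_2(x)&=\log(7.2x)+\frac78\bigl(x\log h(x)-\log4\bigr).
\end{align*}
Both functions tend to $-\infty$ as $x\to2$ and as $x\to\infty$. Both
are concave, because $\log h$ is concave and
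\[
 \bigl((x-1)\log h(x)\bigr)''=-\Bigl(\frac1{x-2}-\frac1x\Bigr)^2.
\]
So each lies below its tangent lines. Direct evaluation gives
\[
 g_1(7/2)<-1.411,\quad-0.007<g_1'(7/2)<0,\qquad
 g_2(5)<-1.749,\quad-0.041<g_2'(5)<0.
\]
Consequently $g_1<-1.40<\log(1/4)$ and $g_2<-1.62<\log(1/5)$ on
$(2,\infty)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}}

\begin{proof}
Since $D_\alpha(1)=S$, the excess $\Delta_\alpha$ is at least the
integral of \eqref{eq:Dw} over $(0,w_0)$. On this interval
$1-3w_0\leq(1+w)^{-1-p}\leq1$ and $\log(1+1/w)\leq\log(1/w)+w_0$.
Also $\int_0^{w_0}\bigl((w_0/w)^\delta-1\bigr)\dd w=w_0\delta/\gamma$.
The upper bound in \eqref{eq:R} now yields
\begin{equation}\label{eq:lower}
 \frac{\Delta_\alpha}{\Lambda_\alpha}
 \geq1-3w_0-\frac{2w_0}\delta
 \Bigl(\log\frac1{w_0}+\frac1{1+\gamma}+w_0\Bigr)\geq1-\eta_2.
\end{equation}
In the last step we used $3\delta/2\leq3/4$, $1/(1+\gamma)\leq2/3$ and
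$w_0\leq1/12$.

For the opposite estimate, write $w=w_0\xi$. By \eqref{eq:R}, the
bracket in \eqref{eq:Dw} is at most
$\xi^{-\delta}-1+\delta\eta_1\xi^\gamma$. For $1\leq\xi\leq8/5$,
\[
 \frac{1-\xi^{-\delta}}\delta\geq2(1-\xi^{-1/2})\geq\frac23(\xi-1).
\]
The first inequality holds because $\delta<1/2$. The second holds at
both endpoints, and hence throughout by concavity. Since $\eta_1<1/4$,
on this interval the bracket is at most
\[
 \delta\Bigl(\eta_1-\frac5{12}(\xi-1)\Bigr),
\]
which vanishes at $\xi_1=1+12\eta_1/5<8/5$.

Let $w_\alpha=(1-r_\alpha)/(1+r_\alpha)$. By Theorem~\ref{thm:main}, the
bracket is positive on $(0,w_\alpha)$. Thus $w_\alpha\leq\xi_1w_0$, and
in particular $1-r_\alpha\leq2w_\alpha<y_\alpha$. We integrate
\eqref{eq:Dw} over $(0,w_\alpha)$, drop the factor $(1+w)^{-1-p}$, and
use the two majorants above, which are nonnegative on $(0,1]$ and
$[1,\xi_1]$ respectively. This gives
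\begin{equation}\label{eq:upper}
 \frac{\Delta_\alpha}{\Lambda_\alpha}
 \leq1+\frac{\gamma}{1+\gamma}\eta_1+\frac65\gamma\eta_1^2
 \leq1+\frac45\eta_1.
\end{equation}
By Lemma~\ref{lem:eta}, the estimates \eqref{eq:lower} and
\eqref{eq:upper} imply \eqref{eq:bounds}, and they show that
$\Delta_\alpha/\Lambda_\alpha\to1$ at both endpoints.

As $\alpha\to3/2$, we have $A\to2$, $S\to\pi$ and
$y_\alpha\sim(\alpha-3/2)^2$. As $\alpha\to2$, we have $\delta S\to1$
and $A=2-\delta+O(\delta^2)$, so $\Lambda_\alpha\sim y_\alpha$. Since
$(\Gamma'/\Gamma)(1)-(\Gamma'/\Gamma)(1/2)=\log4$,
\[
 \delta\log y_\alpha
 =\log\frac{(1-2\delta)\sqrt\pi}{A\,\Gamma(1-\delta)\Gamma(1/2+\delta)}
 =-\log2+\Bigl(\log4-\frac32\Bigr)\delta+O(\delta^2).
\]
This proves \eqref{eq:asymptotics}.
\end{proof}

\section{Differential transcendence of
\texorpdfstring{$\norm{\cH}_{\cB^\alpha\to\cB^\alpha}$}{the norm}}
\label{sec:transcendence}

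We first express $D_\alpha(z)$ through an iterated integral $Z$, and
show that the $\alpha$-derivatives of $Z$ are algebraically independent
as functions of two variables. The curve $z=r_\alpha$ approaches $z=1$
so fast that this independence survives on the curve.

In this section a prime on a function of $(\alpha,z)$ means
$\partial_z$. We work in the field of germs, as $\varepsilon\to0$, of
meromorphic functions on the sets
\[
 \{(\alpha,z)\in\C^2:\abs{\alpha-2}<\varepsilon,\
 \abs{z-1}<\varepsilon,\ z\notin[1,\infty)\}.
\]
Its field of constants for $\partial_z$ is $\cM$. Let $\mathcal R$ be the
subring of germs $(\alpha-2)^{-n}g$, with $n\geq0$ and $g$ holomorphic
at $(2,1)$. Then $d=d_\alpha\in\cM\subset\mathcal R$.

\subsection{An iterated integral for
\texorpdfstring{$\cH F_\alpha$}{HF}}

Put
\[
 \ell=\log\frac{z^2}{1-z^2},\qquad u=e^{(\alpha-1)\ell},\qquad
 a=\frac u{1-z^2},\qquad b=-\frac{1+d\,z}{zu}.
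\]
Then $a\in(1-z)^{-\alpha}\mathcal R$ and
$b\in(1-z)^{\alpha-1}\mathcal R$. Expand them in powers of $1-z$ and
integrate term by term. Among the resulting denominators $n+1-\alpha$
and $n+\alpha$, $n\geq0$, only $2-\alpha$ fails to be bounded away from
zero near $\alpha=2$. We thus obtain $X$ and $Y$ with
\[
 X'=a,\qquad Y'=b,\qquad X/u\in\mathcal R,\qquad uY\in(1-z)\mathcal R.
\]
In particular $aY\in\mathcal R$, and we may choose $Z\in\mathcal R$ with
$Z'=aY$.

\begin{lemma}\label{lem:W}
There are $c_1,c_2\in\cM$ such that, for real $\alpha<2$ and $z<1$ close
to $2$ and $1$ respectively,
\begin{equation}\label{eq:W}
 W(z):=z\,\cH F_\alpha(z)=-d\log(1-z)+Z+c_1X+c_2.
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
 W(z)=\int_0^1(1-t^2)^{-\alpha}\log\frac{1-tz}{1-z}\dd t.
\]
Thus $W'=\sum s_nz^n$ with $s_n=\int_0^1(1-t^{n+1})(1-t^2)^{-\alpha}\dd t$.
By Lemma~\ref{lem:CLLY},
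\[
 (n+2-p)s_{n+2}-(n+2)s_n
 =\int_0^1\frac{\mathrm d}{\mathrm dt}
 \bigl[t^{n+2}(1-t^2)^{1-\alpha}-pP_\alpha(t)\bigr]\dd t=-pd.
\]
So $e_n=s_n-d$ satisfies $(n+2-p)e_{n+2}=(n+2)e_n$. Moreover $pe_0=1$
and $(p-1)e_1=d$, because $s_0=C_\alpha$ and
$s_1=\frac12B(\frac12,2-\alpha)$. For $E=\sum e_nz^n=W'-d/(1-z)$ these
relations read
\[
 z(1-z^2)E'-(p+2z^2)E=-1-d\,z,
\]
that is, $(E/a)'=b$. Hence $E=a(Y+c_1)$, and one more integration gives
\eqref{eq:W}, with $c_1,c_2$ depending only on $\alpha$.

Fix a real $z_0<1$ close to $1$. Both $W(z_0)$ and $W'(z_0)$ have the
form $\int_0^1(1-t)^{1-\alpha}g(\alpha,t)\dd t$, with $g$ entire in
$\alpha$ and smooth in $t\in[0,1]$. Subtracting $g(\alpha,1)$ from $g$
shows that they continue meromorphically across $\alpha=2$. Evaluating
$E=a(Y+c_1)$ and \eqref{eq:W} at $z_0$, we conclude that
$c_1,c_2\in\cM$.
\end{proof}

\subsection{Algebraic independence}

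Write $X_j=\partial_\alpha^jX$, $Y_j=\partial_\alpha^jY$ and
$Z_j=\partial_\alpha^jZ$. Consider the differential fields
\[
 k=\cM(z,u,\ell),\qquad\mathbb F=k(X_j,Y_j:j\geq0).
\]

\begin{lemma}\label{lem:XY}
The functions $X_j,Y_j$, $j\geq0$, are algebraically independent
over $k$.
\end{lemma}

\begin{proof}
First, $u$ and $\ell$ are algebraically independent over $\cM(z)$.
Indeed, a nontrivial relation would remain nontrivial at some irrational
real $\alpha$ near $2$, and there its nonzero terms would have pairwise
different orders of growth as $z\to1^-$.

Next, no $Q\in\cM(z)$ satisfies $(Qu)'=a$ or $(Q/u)'=b$. These equations
are
\[
 Q'+\frac{pQ}{z(1-z^2)}=\frac1{1-z^2},\qquad
 Q'-\frac{pQ}{z(1-z^2)}=-\frac{1+d\,z}z.
\]
The residues $p$ and $-p/2$ of $p/(z(1-z^2))$ are nonconstant elements
of $\cM$, and so are not integers. A finite pole of $Q$ of order
$n\geq1$, over the algebraic closure of $\cM$, would therefore produce a
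pole of order $n+1$ on the left. The right-hand sides have only simple
poles, so $Q$ is a polynomial. After multiplication by $z(1-z^2)$, the
left-hand sides have degree $\deg Q+2$ whenever $\deg Q\geq1$. In the
first equation this forces $Q\in\cM$ and $pQ=z$, which is absurd. In the
second it forces $\deg Q\leq1$, while evaluation at $z=\pm1$ gives
$Q(\pm1)=0$. Then $Q=0$, which is not a solution.

Suppose now that the lemma fails. By Lemma~\ref{lem:KO}, there are
$U\in k$ and finitely many $\lambda_j,\mu_j\in\cM$, not all zero, with
\begin{equation}\label{eq:U}
 U'=\sum_j\lambda_j\,a\,\ell^j+\sum_j\mu_j\,\partial_\alpha^jb.
\end{equation}
Here $u\,\partial_\alpha^jb$ is a polynomial in $\ell$ over $\cM(z)$
with leading term $ub(-\ell)^j$. Expand $U$ as a formal Laurent series
in $u$, and each coefficient as a formal Laurent series in $1/\ell$ over
$\cM(z)$. The derivation acts term by term and preserves powers of $u$.

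If some $\lambda_j\neq0$, the part of $U$ of degree $1$ in $u$ is
nonzero. Let $Qu\ell^m$ be its term of highest degree in $\ell$. As
$u\notin\cM(z)$, we have $(Qu)'\neq0$. Comparing highest terms in
\eqref{eq:U} gives $(Qu)'=\lambda_ma$ with $\lambda_m\neq0$, which we
have just excluded. If some $\mu_j\neq0$, the part of degree $-1$ in $u$
gives $(Q/u)'=(-1)^m\mu_mb$ with $\mu_m\neq0$ in the same way, and this
is excluded as well.
\end{proof}

\begin{lemma}\label{lem:Z}
The functions $Z_j$, $j\geq0$, are algebraically independent over
$\mathbb F$.
\end{lemma}

\begin{proof}
We have $Z_j'=a\sum_{i=0}^j\binom ji\ell^{j-i}Y_i\in\mathbb F$. If the
lemma fails, Lemma~\ref{lem:KO} provides an element
\[
 U=Z_m+\sum_{j<m}\lambda_jZ_j\in\mathbb F,\qquad\lambda_j\in\cM.
\]
By Lemma~\ref{lem:XY}, the partial derivatives $\partial/\partial X_0$
and $\partial/\partial Y_m$ are well-defined derivations of $\mathbb F$
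over $k$. They commute with each other. They also commute with
$\partial_z$, because all $X_j'$ and $Y_j'$ lie in $k$. The formula for
$Z_j'$ therefore gives
\[
 \Bigl(\frac{\partial U}{\partial X_0}\Bigr)'=0,\qquad
 \Bigl(\frac{\partial U}{\partial Y_m}\Bigr)'=a.
\]
Thus $\partial U/\partial X_0\in\cM$ and
$\partial U/\partial Y_m\in X_0+\cM$. The mixed second derivative of $U$
is then both $0$ and $1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transcendence}}

\begin{proof}
Write $\widehat g(\alpha)=g(\alpha,r_\alpha)$. For the functions $g$
below, Theorem~\ref{thm:main} shows that $\widehat g$ is a germ of a
real analytic function on an interval $(2-\varepsilon,2)$. Such germs
form an integral domain, and we work in its field of fractions.

The map $g\mapsto\widehat g$ is injective on $\mathcal R$. Indeed, a
nonzero element of $\mathcal R$ has the form
$(\alpha-2)^{-n}(1-z)^mg$, where $g$ is holomorphic at $(2,1)$ and
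$g(\cdot,1)\not\equiv0$. By Theorem~\ref{thm:bounds} and
\eqref{eq:y-bound},
\[
 0<1-r_\alpha<0.65^{1/(2-\alpha)}.
\]
Since $g(\alpha,1)$ vanishes at most to finite order at $2$, we get
$\widehat g(\alpha)=g(\alpha,1)+O(1-r_\alpha)\neq0$ for $\alpha$ close
to~$2$.

Let $\mathcal A_0\subset\mathcal R\cap\mathbb F$ be the ring generated by
$\cM$, $z$, and all $\partial_\alpha^j(X/u)$ and
$\partial_\alpha^j(uY)$. By Lemma~\ref{lem:Z} and injectivity, the germs
$\widehat Z_j$ are algebraically independent over the fraction field of
$\widehat{\mathcal A_0}$. Let $\mathcal A$ be the ring obtained from
$\mathcal A_0$ by adjoining
\[
 u,\quad\ell,\quad\log(1-z),\quad\log(1-z^2),\quad(1-z^2)^\alpha,
\]
and the reciprocals of $z$, $1-z^2$ and $u$. This ring contains all
$X_j$, $Y_j$ and $Z_j'$, and it is stable under $\partial_\alpha$ and
$\partial_z$. Let $\mathbb E$ be the fraction field of
$\widehat{\mathcal A}$, and put
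$\mathbb E_j=\mathbb E(\widehat Z_0,\dots,\widehat Z_j)$. As $\mathbb E$
is generated by five elements over the fraction field of
$\widehat{\mathcal A_0}$,
\begin{equation}\label{eq:infinite}
 \mathbb E(\widehat Z_0,\widehat Z_1,\dots)
 \text{ has infinite transcendence degree over }\mathbb E.
\end{equation}

Let $D(\alpha,z)=D_\alpha(z)=(1-z^2)^\alpha(W'/z-W/z^2)$. By
Lemma~\ref{lem:W},
\[
 D\in\kappa Z_0+\mathcal A,\qquad\kappa=-z^{-2}(1-z^2)^\alpha.
\]
Differentiating the identity $\widehat{D'}=0$, we obtain
\[
 \frac{\mathrm dr_\alpha}{\mathrm d\alpha}
 =-\widehat{\partial_\alpha D'}\big/\widehat{D''}\in\mathbb E_1.
\]
By the chain rule, $\mathrm d/\mathrm d\alpha$ maps $\mathbb E_j$ into
$\mathbb E_{j+1}$, and
$\mathrm d\widehat Z_j/\mathrm d\alpha\in\widehat Z_{j+1}+\mathbb E_1$,
for every $j\geq0$. Since $N=C_\alpha+\widehat D$ with $C_\alpha\in\cM$,
and since $\widehat{D'}=0$, we have
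\[
 N\in\widehat\kappa\widehat Z_0+\mathbb E,\qquad
 \frac{\mathrm dN}{\mathrm d\alpha}
 =\frac{\mathrm dC_\alpha}{\mathrm d\alpha}+\widehat{\partial_\alpha D}
 \in\widehat\kappa\widehat Z_1+\mathbb E_0.
\]
Induction gives $N^{(j)}\in\widehat\kappa\widehat Z_j+\mathbb E_{j-1}$
for all $j\geq1$. As $\widehat\kappa$ is a nonzero element of
$\mathbb E$, every $\widehat Z_j$ lies in
$\mathbb E(N,N^{(1)},N^{(2)},\dots)$.

If $N$ satisfied an algebraic differential equation over $\cM$, then $N$
and its derivatives would generate a field of finite transcendence
degree over $\cM$, and hence over $\mathbb E$. This contradicts
\eqref{eq:infinite} and proves the first assertion.

Adjoining an algebraic element, an exponential, a logarithm or a
primitive to a differential field gives a differential field, and raises
the transcendence degree by at most one. Any function reached from $\cM$
in finitely many such steps therefore satisfies an algebraic
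differential equation over $\cM$. The second assertion follows.
\end{proof}

\section{Norm of the Hilbert matrix
\texorpdfstring{$\norm{\cH}_{\cB^\alpha\to\cB^\beta}$}
{from B-alpha to B-beta}}
\label{sec:two}

Let $J_\beta^*$ and $D_{\alpha,\beta}^*$ be the suprema of $J_\beta$ and
$D_{\alpha,\beta}$ on $[0,1)$. The following reduction is
\cite[Proposition~3.2]{CLLY} when $\alpha=\beta$, and its proof carries
over.

\begin{lemma}\label{lem:reduction}
For $0<\alpha<2$ and $\beta>0$, with the value $\infty$ allowed,
\[
 \norm{\cH}_{\cB^\alpha\to\cB^\beta}
 =\max\{1+J_\beta^*,\ C_\alpha+D_{\alpha,\beta}^*\}.
\]
If the norm is finite and is attained at a unit vector $f$, then
$f=\lambda(c+(1-c)F_\alpha)$ with $\lambda\in\T$ and $0\leq c\leq1$.
\end{lemma}

\begin{proof}
Let $\norm f_{\cB^\alpha}=1$ and $c=\abs{f(0)}$. Integrating $f'$ along
the radius gives $\abs f\leq c+(1-c)P_\alpha$ on $[0,1)$. Since
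$(\cH f)'(z)=\int_0^1tf(t)(1-tz)^{-2}\dd t$ and
$\abs{1-tz}\geq1-t\abs z$,
\begin{equation}\label{eq:two-parts}
 \abs{\cH f(0)}\leq c+(1-c)C_\alpha,\qquad
 \norm{\cH f}_{\beta,*}\leq\sup_{0\leq r<1}
 \bigl(cJ_\beta(r)+(1-c)D_{\alpha,\beta}(r)\bigr).
\end{equation}
Both are equalities for the unit vector $c+(1-c)F_\alpha$, and the norm
formula follows. If $f$ attains the norm, the first inequality must be
an equality. This forces $f=\lambda(c+(1-c)P_\alpha)$ on $(0,1)$, and
the identity theorem finishes the proof.
\end{proof}

\begin{lemma}\label{lem:quotient}
The quotient $D_{\alpha,\beta}/J_\beta$ has positive derivative on
$[0,1)$. Its value at $0$ is $\frac12B(\frac12,2-\alpha)$.
\end{lemma}

\begin{proof}
The quotient is the mean of $P_\alpha$ for the probability density on
$(0,1)$ proportional to $t(1-rt)^{-2}$. Its derivative is the covariance
of $P_\alpha(t)$ and $2t/(1-rt)$. This is positive because both
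functions are strictly increasing in $t$. At $r=0$ the mean is
$\int_0^12tP_\alpha(t)\dd t=\int_0^1(1-t^2)^{1-\alpha}\dd t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We begin with boundedness. For $\alpha\geq2$, the function
$\int_0^z(1-\zeta^2)^{-\alpha}\dd\zeta$ lies in $\cB^\alpha$ and makes
\eqref{eq:H} diverge. Let $\alpha<2$. In the notation of
Section~\ref{sec:norm}, the substitution $y=(1-t)/(1-rt)$ gives
\[
 (1-r^2)G(r)=(1+r)\int_0^1\Phi\Bigl(\frac{1-y}{1-ry}\Bigr)\dd y,
\]
which increases to $2\Phi(1)$. Hence $J_1$ increases to $2$, and
$D_{\alpha,1}$ increases to $2P_\alpha(1)$. By Lemma~\ref{lem:reduction},
the operator is unbounded if $\beta<1$, and for $\beta=1$ it is bounded
exactly when $\alpha<1$. In that case
$P_\alpha(1)=\frac12B(\frac12,1-\alpha)$ and
$C_\alpha=P_\alpha(1)-1/(2-2\alpha)$, which proves
\eqref{eq:Bloch-target}.

Let $\beta>1$. Then $J_\beta(r)\leq2(1-r^2)^{\beta-1}$. If
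$\alpha>\beta$, then $D_{\alpha,\beta}=(1-r^2)^{\beta-\alpha}D_\alpha$
is unbounded by Lemma~\ref{lem:CLLY}. If $\alpha\leq\beta$, choose
$\alpha'\in(1,2)$ with $\alpha\leq\alpha'\leq\beta$. Then
$D_{\alpha,\beta}\leq D_{\alpha'}$ is bounded. This proves that
\eqref{eq:admissible} is the exact range.

In this range, Lemma~\ref{lem:derivative} and
Proposition~\ref{prop:zeros} show that $J_\beta$ and $D_{\alpha,\beta}$
extend continuously to $[0,1]$, with unique maximum points
$\rho(K_\beta^0)$ and $\rho(K_{\alpha,\beta})$.

We next compare the two terms in Lemma~\ref{lem:reduction}. Fix
$\beta\geq1$ and put $\Psi(\alpha)=C_\alpha+D_{\alpha,\beta}^*$, using
the same definitions when $\alpha\leq0$. The function $\Psi$ is convex,
and it is strictly increasing wherever it is finite. In particular it is
continuous on $(-\infty,\min\{\beta,2\})$. Since $P_0(t)=t$, we have
$\Psi(0)\leq\frac12+J_\beta^*<1+J_\beta^*$. We claim that
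$\Psi(\alpha)>1+J_\beta^*$ for some $\alpha<\min\{\beta,4/3\}$.

If $\beta=1$, then $\Psi(\alpha)\geq2P_\alpha(1)\to\infty$ as
$\alpha\to1^-$. If $1<\beta\leq4/3$, monotone convergence gives
\[
 \lim_{\alpha\to\beta^-}\Psi(\alpha)=\Psi(\beta)>S_\beta
 \geq\pi>1+J_\beta^*.
\]
If $\beta>4/3$, let $\mu=\int_0^1(1-t^2)^{-1/3}\dd t>1$.
Lemma~\ref{lem:quotient} gives $D^*_{4/3,\beta}\geq\mu J_\beta^*$, and
Lemma~\ref{lem:CLLY} gives $C_{4/3}=(3-\mu)/2$. Since
$J_\beta^*>J_\beta(0)=1/2$,
\[
 \Psi(4/3)-1-J_\beta^*\geq(\mu-1)\Bigl(J_\beta^*-\frac12\Bigr)>0,
\]
and the claim follows by continuity. So the equation
$\Psi(\alpha)=1+J_\beta^*$ has exactly one solution $\alpha_\beta$, which
lies in $(0,\min\{\beta,4/3\})$, and \eqref{eq:two} holds.

It remains to decide which functions $\lambda(c+(1-c)F_\alpha)$ attain
the norm. For them, equality holds in \eqref{eq:two-parts}. Hence the
condition is $c=1$ if $\alpha<\alpha_\beta$, and $c=0$ if
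$\alpha>\alpha_\beta$. For $\alpha=\alpha_\beta$ both values occur, and
a value $0<c<1$ occurs exactly when $J_\beta$ and $D_{\alpha,\beta}$
have the same maximum point. If $\beta=1$, both maxima are at $r=1$. If
$\beta>1$, the maximum point of $J_\beta$ lies in $(0,1)$. By
Lemma~\ref{lem:quotient}, $D_{\alpha,\beta}'>0$ at that point, so the
two maximum points differ.
\end{proof}

\end{document}
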